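\documentclass[11pt]{article}

\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\para}[1]{\vspace{2mm}\noindent{\textbf{#1}}}
\newcommand{\vr}[2]{\mathrm{VR}(#1;#2)}
\DeclareMathOperator{\diam}{diam}

\title{A Short Proof of the Gluing Theorem for\\ Vietoris--Rips Complexes of Metric Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Adamaszek et al.\ that, when two metric graphs are glued along a short path, the Vietoris--Rips complex of the gluing is homotopy equivalent to the union of the Vietoris--Rips complexes.
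One argument treats all scales and all subsets, finite or infinite, and it yields a deformation retraction.
The original statement omits a condition on the subsets that its proof uses, and is false without it.
We prove the theorem under the weakest condition that repairs it.
The same method also handles gluings along trees.
\end{abstract}

\section{Introduction}\label{sec:introduction}

Vietoris--Rips complexes turn a metric space into a filtration whose persistent homology records the shape of the space at every scale.
They are hard to compute directly, so it is useful to know when they can be assembled from the complexes of smaller pieces.
For a metric gluing $X\cup_A Y$, the question is whether the inclusion
\begin{equation}\label{eq:inclusion}
\vr{X}{r}\cup_{\vr{A}{r}}\vr{Y}{r}\hookrightarrow\vr{X\cup_A Y}{r}
\end{equation}
is a homotopy equivalence.

Adamaszek, Adams, Gasparovic, Gommel, Purvine, Sazdanovic, Wang, Wang, and Ziegelmeier~\cite{Gluings} answered this question for wedge sums and gave criteria for general gluings.
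Their main result~\cite[Theorem~3.15]{Gluings} treats subsets $X$ and $Y$ of two metric graphs glued along a path that is less than one third as long as the cycles through it.
The topological half of their proof uses ordered sequences of simplicial collapses, followed by a compactness argument for infinite spaces.
The geometric half separates small scales from large ones, divides the large scales into three cases, and constructs a forbidden short cycle in four different places.

The topological half has been revisited several times.
Chach\'olski, Jin, Scolamiero, and Tombari~\cite{CJST} proved by categorical methods that \eqref{eq:inclusion} is an equivalence whenever certain obstruction complexes are contractible.
Lim, M\'emoli, and Okutan~\cite{LMO} reproved the case of wedge sums using injective metric spaces.
Li and S\'anchez Salda\~na~\cite{LS} gave details of the passage from finite to infinite spaces, under added finiteness assumptions.
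For the geometric half, the only proof we know is the original one.

We shorten both halves.
The contractibility criterion of~\cite{CJST} follows in one paragraph from a filtration of the complex.
To verify it for graphs, we replace a point by a \emph{shadow}: a point of $A$ that is at least as close to each end of the gluing path.
This replacement never increases distances to the other side of the gluing.
One observation about shadows then removes both the division by scale and the three cases, and the bound on cycle lengths is needed only through one three-line lemma.
We retain from~\cite{Gluings} the plan of finding a witness in $A$ for each simplex, the notion of an entry point, and the triangle inequality estimate in their Case~1.

\para{A correction to the statement.}
In~\cite[Theorem~3.15]{Gluings}, the set $A$ is required to contain only the two endpoints of the gluing path.
Case~3 of the proof also takes certain entry points to lie in $A$, which does not follow, and the theorem is false as printed (Example~\ref{ex:counter}).
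We therefore assume that every point of $Y$ has a shadow.
This holds whenever those entry points do lie in $A$, and in particular whenever $A$ contains the branch points on the path.
No weaker assumption on $Y$ is possible: if some point has no shadow, then \eqref{eq:inclusion} fails to be an equivalence for a suitable $X$ (Proposition~\ref{prop:necessary}).
The general gluing criteria of~\cite{Gluings} need no correction, and we recover them in full.

\para{Outline.}
Section~\ref{sec:background} fixes notation, and Section~\ref{sec:homotopy} contains the whole proof.
Section~\ref{sec:trees} applies the method to gluings along trees, a problem raised in~\cite{Gluings}, and Section~\ref{sec:discussion} concludes.
Appendix~\ref{app:counter} shows that shadows are necessary.
Results of~\cite{Gluings} are cited by their numbers in the arXiv version, and none of them is used in our proofs.

\section{Background}\label{sec:background}

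\para{Simplicial complexes.}
We identify a simplicial complex $K$ with its realization, and write $K[V]$ for the subcomplex induced on a set $V$ of vertices.
A simplex $S$ is also viewed as a complex, with boundary $\dot S$, and $*$ denotes the join.
Contractible complexes are nonempty by convention.
The join of any complex with a contractible one is homotopy equivalent to a cone, and so is contractible.
We quote two further facts about a subcomplex $L\subseteq K$.
If the inclusion is a homotopy equivalence, then $K$ deformation retracts onto $L$~\cite[Proposition~0.16 and Corollary~0.20]{Hatcher}.
If $L$ is contractible, then $K\to K/L$ is a homotopy equivalence~\cite[Proposition~0.17]{Hatcher}.

\para{Vietoris--Rips complexes.}
The simplices of $\vr{X}{r}$ are the finite subsets of the metric space $X$ with diameter at most $r$.
We write $B(x,r)$ for the closed ball.
The proofs in Sections~\ref{sec:homotopy} and~\ref{sec:trees} also apply to the convention $\diam<r$, after replacing ``$\le r$'' by ``$<r$'' and ``$>r$'' by ``$\ge r$''.

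\para{Gluings of metric spaces.}
Suppose that $A=X\cap Y$ is nonempty and closed in the metric spaces $X$ and $Y$, whose metrics agree on $A$.
The gluing $X\cup_A Y$ is their union, with the two metrics extended by $d(x,y)=\inf_{a\in A}\{d(x,a)+d(a,y)\}$ for $x\in X$ and $y\in Y$.
It is the wedge sum $X\vee Y$ when $A$ is one point.

\para{Metric graphs.}
A metric graph is a connected graph whose edges have positive lengths, bounded away from zero at each vertex.
The distance between two of its points is the infimum of the lengths of paths joining them.
We do not assume that the graph is finite or that the infimum is attained.
A \emph{bypass} of a subgraph $H$ is an arc that meets $H$ exactly in its two distinct endpoints.

\section{Homotopy equivalences for metric gluings}\label{sec:homotopy}

\subsection{A homotopy lemma for simplicial complexes}

Let $K$ be a simplicial complex with vertex set $X\cup Y$, and let $A=X\cap Y$.
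Call a simplex $S$ of $K$ \emph{mixed} if it avoids $A$ and both $S_X=S\cap X$ and $S_Y=S\cap Y$ are nonempty.
For such a simplex put
\[
\Sigma_S=\{\sigma\subseteq A \mid S\cup\sigma\in K\}.
\]
The following criterion is due to~\cite{CJST}.
We prove it by the standard device of attaching simplices along their links, familiar from combinatorial Morse theory~\cite{BB}.

\begin{lemma}\label{lem:retract}
If $\Sigma_S$ is contractible for every mixed simplex $S$, then $K$ deformation retracts onto $L=K[X]\cup K[Y]$.
\end{lemma}

\begin{proof}
Let $K_n$ consist of $L$ and all simplices with at most $n$ vertices outside $A$, so that $K_1=L$ and $\bigcup_n K_n=K$.
For $n\ge2$, a simplex of $K_n\setminus K_{n-1}$ is uniquely of the form $S\cup\sigma$, where $S$ is mixed, $|S|=n$, and $\sigma\in\Sigma_S$ is possibly empty.
Hence $K_n$ is obtained from $K_{n-1}$ by attaching each $S*\Sigma_S$ along $\dot S*\Sigma_S$, and the attached pieces are disjoint outside $K_{n-1}$.
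Both joins are contractible, so the first deformation retracts onto the second.
Thus $K_n$ deformation retracts onto $K_{n-1}$.
Perform this deformation during the time interval $[2^{1-n},2^{2-n}]$, keeping $K_n$ fixed until then.
The resulting deformation of $K$ onto $L$ is continuous because each simplex lies in some $K_n$.
\end{proof}

\subsection{Vietoris--Rips complexes of wedge sums and set-wise gluings}

Now take $K=\vr{X\cup_A Y}{r}$.
A \emph{witness} for a mixed simplex $S$ is a point of $A$ within distance $r$ of every point of $S$.
If $W_S$ is the set of witnesses, then $\Sigma_S=\vr{W_S}{r}$.

\begin{corollary}\label{cor:general}
Suppose that $\vr{W_S}{r}$ is contractible for every mixed simplex $S$, as happens when $W_S$ is nonempty and has diameter at most $r$.
Then $\vr{X\cup_A Y}{r}$ deformation retracts onto $\vr{X}{r}\cup_{\vr{A}{r}}\vr{Y}{r}$.
If $\vr{A}{r}$ is also contractible, then the natural map $\vr{X}{r}\vee\vr{Y}{r}\to\vr{X\cup_A Y}{r}$, with the wedge taken at a point of $A$, is a homotopy equivalence.
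\end{corollary}

\begin{proof}
The first assertion is Lemma~\ref{lem:retract}.
For the second, collapse the contractible subcomplex $\vr{A}{r}\vee\vr{A}{r}$ of the wedge and the contractible subcomplex $\vr{A}{r}$ of the union.
The natural map identifies the two quotients.
\end{proof}

This contains~\cite[Theorems~3.11 and~3.13]{Gluings}, whose hypotheses make $\Sigma_S$ a full simplex and a collapsible complex, respectively.
It also contains the wedge sum theorem~\cite[Proposition~3.7]{Gluings}, where $W_S$ is just the basepoint.

\subsection{Vietoris--Rips complexes of gluings of metric graphs}\label{sec:graphs}

We begin with the lemma through which the bound on cycle lengths is used.

\begin{lemma}\label{lem:entry}
Let $H$ be a subgraph of a metric graph, all of whose bypasses have length at least $2\alpha$, and let $p\notin H$ satisfy $d(p,H)<\alpha$.
Then all paths of length less than $\alpha$ from $p$ to $H$ first meet $H$ at the same vertex $\pi(p)$, the \emph{entry point} of $p$.
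Consequently
\[
d(p,t)=d(p,\pi(p))+d(\pi(p),t)\qquad\text{whenever $t\in H$ and $d(p,t)<\alpha$.}
\]
\end{lemma}

\begin{proof}
Stop two such paths when they first meet $H$.
If they stopped at different points, their union would contain a bypass of length less than $2\alpha$.
The formula follows by taking the infimum over paths from $p$ to $t$.
\end{proof}

For the rest of this section, $G=G_X\cup G_Y$ is a metric graph in which $G_A=G_X\cap G_Y$ is a path of length $\alpha$ with endpoints $v$ and $v'$.
We assume the following.
\begin{itemize}
\item[(G1)] The vertices of $G_A$ other than $v$ and $v'$ have degree $2$ in $G_X$.
\item[(G2)] Every cycle of $G_X$ or of $G_Y$ that contains an edge of $G_A$ has length at least $3\alpha$.
\end{itemize}
These are the assumptions on $G$ in~\cite[Theorem~3.15]{Gluings}, except that (G2) is slightly weaker than the condition $\alpha<\ell/3$ imposed there.

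A bypass of $G_A$ lies in $G_X$ or in $G_Y$ and closes up along $G_A$ to a cycle, so it has length at least $2\alpha$.
Hence Lemma~\ref{lem:entry} applies to $H=G_A$.
Also, a bypass is never a shortcut, so the metric $d$ of $G$ restricts to the path metrics of $G_X$, $G_Y$, and $G_A$.
By (G1), a path from $G_X\setminus G_A$ first meets $G_Y$ at $v$ or $v'$, and so
\begin{equation}\label{eq:cross}
d(x,y)=\min\{d(x,v)+d(v,y),\ d(x,v')+d(v',y)\}\qquad(x\in G_X\setminus G_A,\ y\in G_Y).
\end{equation}

\begin{lemma}\label{lem:near}
If $p\notin G_A$ is at distance less than $\alpha$ from both $v$ and $v'$, then $p\in G_Y$, and $d(p,t)\le\max\{d(p,v),d(p,v')\}$ for all $t\in G_A$.
\end{lemma}

\begin{proof}
Let $u=\pi(p)$, so that $d(p,v)=d(p,u)+d(u,v)$ and $d(p,v')=d(p,u)+d(u,v')$.
Then $u$ is at distance less than $\alpha$ from both endpoints, so it is neither of them, and $p\in G_Y$ by (G1).
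The inequality holds because $d(u,t)\le\max\{d(u,v),d(u,v')\}$.
\end{proof}

Let $X\subseteq G_X$ and $Y\subseteq G_Y$ be arbitrary subsets that meet $G_A$ in the same set $A$, with $v,v'\in A$.
By \eqref{eq:cross}, the metric of $X\cup_A Y$ is the restriction of $d$.
A \emph{shadow} of a point $p$ is a point $a\in A$ with
\[
d(a,v)\le d(p,v)\qquad\text{and}\qquad d(a,v')\le d(p,v').
\]
If one of $p,q$ lies in $X\setminus A$ and the other lies in $Y$, then \eqref{eq:cross} and the triangle inequality give
\begin{equation}\label{eq:shadow}
d(a,q)\le d(p,q)\qquad\text{for every shadow $a$ of $p$.}
\end{equation}

A point of $A$ is its own shadow.
A point at distance at least $\alpha$ from one endpoint has the other endpoint as a shadow.
Any remaining point $p\in Y$ is as in Lemma~\ref{lem:near}, and its entry point $\pi(p)$ is a shadow provided that it belongs to $A$.
So every point of $Y$ has a shadow if $A$ contains the interior vertices of $G_A$ at which $G_Y$ branches.

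\begin{theorem}\label{thm:main}
Let $G$, $X$, $Y$, and $A$ be as above, and suppose that every point of $Y$ has a shadow.
Then for all $r>0$ the complex $\vr{X\cup_A Y}{r}$ deformation retracts onto $\vr{X}{r}\cup_{\vr{A}{r}}\vr{Y}{r}$.
If $\vr{A}{r}$ is contractible, then $\vr{X\cup_A Y}{r}\simeq\vr{X}{r}\vee\vr{Y}{r}$.
\end{theorem}

\begin{proof}
Let $S$ be a mixed simplex.
By Corollary~\ref{cor:general}, it is enough to show that $W_S$ has diameter at most $r$ and is nonempty.

Pick $x_0\in S_X$.
By Lemma~\ref{lem:near} it is at distance at least $\alpha$ from one endpoint, say $v'$.
Then $v$ is a shadow of $x_0$, so \eqref{eq:shadow} gives
\[
S_Y\cup W_S\subseteq B(v,r).
\]
As $W_S$ lies on a path that starts at $v$, it follows that $\diam(W_S)\le r$.

Suppose that neither $v$ nor $v'$ is a witness.
Since $S_Y\subseteq B(v,r)$, some $x\in S_X$ has $d(x,v)>r$.
For every $y\in S_Y$, equation \eqref{eq:cross} then forces
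\[
d(x,v')+d(v',y)\le r<d(x,v)\le d(x,v')+\alpha,
\]
so $d(y,v')\le r$ and $d(y,v')<\alpha$.
In particular $S_Y\subseteq B(v',r)$, and the same step with the endpoints exchanged gives $d(y,v)\le r$ and $d(y,v)<\alpha$.
By Lemma~\ref{lem:near}, every point of $G_A$ is within $r$ of every point of $S_Y$.
A shadow of any point of $S_Y$ is also within $r$ of every point of $S_X$, by \eqref{eq:shadow}, and hence is a witness.
\end{proof}

The inclusion \eqref{eq:inclusion} and the natural map of Corollary~\ref{cor:general} commute with increasing $r$, which gives the following.

\begin{corollary}
In the setting of Theorem~\ref{thm:main}, the two sides of \eqref{eq:inclusion} have isomorphic persistent homology in every dimension and over every field.
If $\vr{A}{r}$ is contractible for all $r>0$, it is also that of $\vr{X}{r}\vee\vr{Y}{r}$.
\end{corollary}

\section{Applicability to gluings along trees}\label{sec:trees}

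The families of examples in~\cite[Section~4]{Gluings} use whole graphs or their full vertex sets.
There $A$ contains every vertex of the gluing path, so shadows exist and Theorem~\ref{thm:main} applies.
For subsets of this kind, Corollary~\ref{cor:general} and Lemma~\ref{lem:entry} give more: the path can be replaced by a tree, and (G1) can be dropped.

\begin{theorem}\label{thm:tree}
Let $G=G_X\cup G_Y$ be a metric graph in which $T=G_X\cap G_Y$ is a finite tree whose longest arc has length $\alpha$.
Suppose that every cycle of $G_X$ or of $G_Y$ containing an edge of $T$ has length at least $3\alpha$.
Let $X\subseteq G_X$ and $Y\subseteq G_Y$ meet $T$ in the same set $A$, and suppose that $A$ contains all vertices of $T$.
Then the conclusions of Theorem~\ref{thm:main} hold.
\end{theorem}

\begin{proof}
As before, bypasses of $T$ have length at least $2\alpha$, so $d$ restricts to the path metrics of $G_X$, $G_Y$, and $T$.
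For $x\in G_X\setminus T$ and $y\in G_Y\setminus T$ we have $d(x,y)=d(x,t)+d(t,y)$ for some vertex $t$ of $T$.
Hence the metric of $X\cup_A Y$ is again the restriction of $d$.
When $d(p,T)\ge\alpha$, let $\pi(p)$ be any vertex of $T$.
Then for all $p\notin T$ and $t\in T$,
\begin{equation}\label{eq:pi}
d(\pi(p),t)\le d(p,t).
\end{equation}
This follows from Lemma~\ref{lem:entry} if $d(p,t)<\alpha$, and from $\diam(T)=\alpha$ otherwise.

Let $S$ be a mixed simplex.
We find a witness $w$ within $r$ of all other witnesses, so that $\vr{W_S}{r}$ is a cone and Corollary~\ref{cor:general} applies.
By \eqref{eq:pi}, for each $y\in S_Y$ the point $\pi(y)$ is within $r$ of every point of $S_X\cup W_S$.
Let $S'_X$ and $S'_Y$ consist of those $p$ in $S_X$ and $S_Y$ for which $T\not\subseteq B(p,r)$.
If $S'_Y$ is empty, take $w=\pi(y)$ for any $y\in S_Y$.
The case where $S'_X$ is empty is symmetric.

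Otherwise let $x\in S'_X$ and $y\in S'_Y$, and choose $t\in T$ with $d(x,t)+d(t,y)\le r$.
Both summands exceed $r-\alpha$, so both are less than $\alpha$, and Lemma~\ref{lem:entry} gives
\begin{equation}\label{eq:tree}
d(x,\pi(x))+d(\pi(x),\pi(y))+d(\pi(y),y)\le r.
\end{equation}
Fix $x_0\in S'_X$, let $T'$ be the subtree spanned by $\pi(S'_Y)$, and let $w$ be the point of $T'$ nearest to $\pi(x_0)$.
It is a vertex, so $w\in A$.
For $y\in S'_Y$, the point $w$ lies on the arc from $\pi(x_0)$ to $\pi(y)$, so $d(w,y)\le r$ by \eqref{eq:tree}.
Next, any ball of $T$ that contains $\pi(S'_Y)$ contains $T'$, and hence $w$.
For $x\in S'_X$, this applies by \eqref{eq:tree} to the ball of radius $r-d(x,\pi(x))$ about $\pi(x)$, so $d(w,x)\le r$.
Thus $w$ is a witness.
It also applies to the ball of radius $r$ about any witness, which completes the proof.
\end{proof}

\section{Discussion}\label{sec:discussion}

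The gluing theorem rests on two facts: a point close to the gluing path has a single entry point, and passing to a shadow does not increase distances across the gluing.
The same approach may be useful in two further settings proposed in~\cite{Gluings}.

\para{\v{C}ech complexes.}
Lemma~\ref{lem:retract} holds for all simplicial complexes.
For \v{C}ech complexes, however, $\Sigma_S$ need not be determined by its edges, and we have not shown that it is contractible.

\para{Gluing along subgraphs with cycles.}
Lemma~\ref{lem:entry} holds for any subgraph with long bypasses.
The construction of the cone point in Theorem~\ref{thm:tree} uses the convexity of balls in a tree, and would need a replacement.

\appendix

\section{Counterexamples in the absence of shadows}\label{app:counter}

The five-point metric space below is, up to scaling, the one found by Chach\'olski, Jin, Scolamiero, and Tombari and recorded in~\cite[Appendix~A]{Gluings}, where it refutes a corollary in an earlier version of that paper.
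Our observation is that it can be placed in a graph satisfying all the hypotheses of~\cite[Theorem~3.15]{Gluings}.

\begin{example}\label{ex:counter}
Let $G_X$ be a cycle through $v,x,x',v'$, in that order, with arcs $vx$, $xx'$, $x'v'$, $v'v$ of lengths $5,6,5,6$.
Let $G_A$ be the arc $v'v$.
Form $G_Y$ from $G_A$ by attaching at its midpoint an edge of length $2$, with free end $y$.
The only cycle has length $22>3\alpha=18$.\footnote{To give $G_Y$ a cycle as well, add to it an edge of length $20$ from $v$ to $v'$. No distance changes.}
Take $X=\{v,x,x',v'\}$, $Y=\{v,v',y\}$, and $10<r<11$.

Since $d(x,v')=d(x',v)=11$, the complex $\vr{X}{r}$ is a $4$-cycle.
The complex $\vr{Y}{r}$ is a solid triangle attached along one of its edges, so the union is homotopy equivalent to a circle.
But $y$ is at distance $5$ from $v$ and $v'$ and at distance $10$ from $x$ and $x'$, so $\vr{X\cup_A Y}{r}$ is a cone.
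\end{example}

The same construction works for any point without a shadow.

\begin{proposition}\label{prop:necessary}
Let $G_Y$, $G_A$, $Y$, and $A$ be as in Section~\ref{sec:graphs}, and suppose that some $y\in Y$ has no shadow.
For each $r\ge2\alpha$ there are a cycle $G_X\supseteq G_A$ of length greater than $3\alpha$ and a subset $X\subseteq G_X$, with $X\cap G_A=A$, for which \eqref{eq:inclusion} is not injective on $H_1$.
\end{proposition}

\begin{proof}
Put $b=d(y,v)$ and $b'=d(y,v')$.
Both are less than $\alpha$, since neither endpoint is a shadow of $y$.
Form $G_X$ by adding to $G_A$ a path $v,x,x',v'$ with edge lengths $r-b$, $r$, $r-b'$, each greater than $\alpha$.
Let $X=A\cup\{x,x'\}$.

A point $a\in A$ is within $r$ of $x$ exactly when $d(a,v)\le b$, and within $r$ of $x'$ exactly when $d(a,v')\le b'$.
No $a$ satisfies both conditions, so the edge $xx'$ lies in no triangle of $\vr{X}{r}\cup\vr{Y}{r}$.
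The loop $v,x,x',v',v$ uses this edge once, and is therefore nonzero in the first homology of the union.
It bounds in $\vr{X\cup_A Y}{r}$, because $y$ is within $r$ of all four of its vertices.
\end{proof}

Thus, for fixed $G_Y$, $G_A$, and $Y$, the inclusion \eqref{eq:inclusion} is a homotopy equivalence for all admissible $G_X$, $X$, and $r$ if and only if every point of $Y$ has a shadow.

\begin{remark}
Even without shadows, Theorem~\ref{thm:main} holds for $r<\ell_X/3$, where $\ell_X$ is the infimum of the lengths of the cycles of $G_X$ containing $G_A$.
Indeed, its proof uses a shadow of a point of $Y$ only when neither endpoint is a witness.
In that case there are $x,x'\in S_X$ with $d(x,v)>r$ and $d(x',v')>r$.
Applying \eqref{eq:cross} with any $y\in S_Y$ gives $d(v,x')+d(x,v')\le 2r-\alpha$.
Nearly shortest arcs from $v$ to $x'$, from $x'$ to $x$, and from $x$ to $v'$ avoid $v'$, both endpoints, and $v$, respectively.
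Their union therefore contains a bypass in $G_X$, and so $\ell_X\le(2r-\alpha)+r+\alpha=3r$.
\end{remark}

\end{document}
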